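# Loss of Gibbsianness for renormalized Yang–Mills and O(N) models at weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $SU(N)$ lattice gauge fields in $d\ge3$ and $O(N)$ spins in $d\ge2$ under real-space renormalization. For several standard transformations we prove that the renormalized measure is non-Gibbsian at every sufficiently weak coupling. This includes four-dimensional Yang–Mills theory decimated by a factor 2 or by any large factor, and the two-dimensional Heisenberg model decimated by any factor. For these asymptotically free models the renormalized action therefore fails to exist arbitrarily close to the critical point. The cause is a spin-flop transition of the hidden variables.

## 1 Introduction

A renormalization transformation always maps measures to measures. It is commonly treated as a map on interactions, which presupposes that the renormalized measure is Gibbsian. Griffiths and Pearce [14], Israel [17], and van Enter, Fernández and Sokal [10] showed that this can fail for Ising spins at low temperature. Conditioning on a special block-spin configuration can induce a phase transition among the variables which are integrated out.

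What happens in the critical regime is one of the questions left by this work, see [9, Question Q2]. Haller and Kennedy [15] proved for two Ising examples that the renormalized interaction exists near the critical point. Specially devised transformations can be ill-defined even at high temperature [8]. In some cases Gibbsianness is recovered by decimating further [20].

For four-dimensional non-abelian gauge theories and two-dimensional $O(N)$ models, $N\ge3$, the continuum limit is taken as the inverse coupling $\beta$ tends to infinity. The construction of perfect actions [16, 5] assumes that the renormalized actions are local there, on the ground that a single step is a non-critical problem. To our knowledge it has been open whether the standard transformations preserve Gibbsianness in this regime. The Ising arguments do not apply, since no ordered phase is available. Indeed, the two-dimensional spin models have exponentially decaying correlations at all temperatures [21, 6].

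We use an idea of van Enter and Ruszel [11, 12], who studied XY spins under diffusive dynamics. They condition the second layer of a two-layer system so that the fields acting on the first layer cancel at first order. The second-order terms then select two ground states, and reflection positivity gives a "spin-flop" transition. D'Achille, van Enter and Le Ny [4], continuing [3], applied this mechanism to the decimated two-dimensional XY model. That is the closest earlier result.

With a non-abelian symmetry, such a conditioning leaves a whole sphere of ground states. We show that weak, slowly alternating deformations of the conditioning reduce this sphere to two points. For gauge fields we must also find the constrained ground states, which we do through an inequality for holonomies around discs.

We prove that Gibbsianness is lost for all large $\beta$. This holds for gauge fields decimated by a factor 2, and in $d\ge4$ by any large factor. It holds for spins decimated by any factor. It also holds for the stochastic transformation of [16] and a gauge analogue, with any block size, when their parameter $\kappa$ is small.

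## 2 Framework and Result

A **gauge field** assigns $U_{uv}=U_{vu}^{-1}\in SU(N)$ to every oriented link of $\mathbb Z^d$. The ordered product along a path is its holonomy, and $U_p$ denotes the holonomy around a plaquette $p$. Gauge transformations act by $U_{uv}\mapsto g_uU_{uv}g_v^{-1}$. An **$O(N)$ configuration** assigns a unit vector $\sigma_u\in\mathbb R^N$ to every site. The formal Hamiltonians are
$$H(U)=\sum_pS(U_p),\quad S(U)=\operatorname{Re}\operatorname{tr}(1-U),\qquad H(\sigma)=\tfrac12\sum_{\text{bonds }uv}|\sigma_u-\sigma_v|^2 .$$
All reference measures are uniform. An interaction $\varphi$ is **absolutely summable** if $\sum_{A\ni i}\|\varphi_A\|_\infty<\infty$ for each site or link $i$. A **Gibbs measure** is a solution of the DLR equations for such an interaction. Throughout, $\mu$ is any translation-invariant Gibbs measure for $\beta H$.

Fix $b\ge2$. A **long link** $\ell$ is a segment joining two neighbouring points of $b\mathbb Z^d$, and $U_\ell$ is its holonomy. Let $s_i$ be the sum of the spins in the block $bi+\{0,\dots,b-1\}^d$. We consider two kinds of transformation.

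- **Decimation** sets $y_\ell=U_\ell$, respectively $y_i=\sigma_{bi}$.
- The **stochastic transformation** with parameter $\kappa>0$ draws the new variables independently, with densities proportional to $\exp(-\beta\kappa S(y_\ell U_\ell^{-1}))$, respectively $\exp(\beta\kappa\,y_i\cdot s_i)$.

The renormalized measure $\nu$ is the law of $y$. It is the second layer of a two-layer system $(x,y)$. For the stochastic transformations the hidden layer $x$ is the original configuration. For decimation it consists of the discarded spins, respectively of all links except one on each long link. In every case the law of $(x,y)$ is Gibbs for a smooth, periodic, finite-range Hamiltonian $\mathbf H(x,y)$.

Let $p_\Lambda$ be the density of $\nu$ in a finite set $\Lambda$. The DLR equations for $\mathbf H$ have two consequences. First, $p_\Lambda$ is smooth and positive. The first and second partial derivatives of $\log p_\Lambda$ are bounded uniformly in $\Lambda$, since they are conditional expectations and covariances of derivatives of $\mathbf H$. Second, for periodic $y$ and growing cubes $\Lambda$,
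$$|\Lambda|^{-1}\log p_\Lambda(y)\to f(y)+\text{const},\tag{1}$$
where $f(y)$ is the pressure of the hidden system $\mathbf H(\cdot,y)$, per renormalized variable.

Write $p_{\Lambda,i}(z|y)$ for the conditional density of $y_i=z$ given the other variables in $\Lambda$.

**Definition 2.1.** A configuration $\zeta$ is **bad** for $\nu$ if there are $i$ and $\delta>0$ with the following property. For every $R$ there exist a finite $\Lambda$ containing the ball of radius $R$ around $i$, and a configuration $y$ equal to $\zeta$ on that ball, such that
$$\sup_z\big|\log p_{\Lambda,i}(z|y)-\log p_{\Lambda,i}(z|\zeta)\big|>\delta.\tag{2}$$

If $\nu$ is Gibbs for $\varphi$, the left side of (2) is at most $4\sum\|\varphi_A\|_\infty$, summed over the sets $A\ni i$ not contained in the ball. This holds almost everywhere, hence everywhere by continuity. So a measure with a bad configuration is **non-Gibbsian**.

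Our results are as follows.

**Theorem 2.1.** *Consider $SU(N)$ gauge theory, $N\ge2$, $d\ge3$, with one of these transformations:*

*(a) decimation with $b=2$;*

*(b) decimation with $d\ge4$ and any $b\ge b_0(N,d)$;*

*(c) the stochastic transformation with any $b\ge2$ and $0<\kappa\le\kappa_0(N,d,b)$.*

*Then there is $\beta_0$ such that for all $\beta\ge\beta_0$ the measure $\nu$ has a periodic bad configuration. In particular, $\nu$ is not Gibbs for any absolutely summable interaction.*

**Theorem 2.2.** *The same conclusion holds for the $O(N)$ model, for all $N\ge2$, $d\ge2$ and $b\ge2$, under*

*(a) decimation;*

*(b) the stochastic transformation with $0<\kappa\le\kappa_0(N,d,b)$.*

**Proof of Theorem 2.1:**

Steps 1–3 apply to spins as well, and will be used again for Theorem 2.2. The positive constants $c,C$ may change from line to line.

**1.** We first show that a corner of the hidden pressure gives a bad configuration.

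**Lemma 2.1.** *Let $y(t)$ be a smooth curve of configurations with a common period. If $f(y(t+s))+f(y(t-s))-2f(y(t))\ge cs$ for all small $s>0$, then $y(t)$ is bad.*

*Proof.* Suppose that $\zeta=y(t)$ is not bad, and fix $\delta>0$. By periodicity and translation invariance there is one radius $R$ for which (2) fails at every $i$.

Let $i$ be at distance more than $R$ from $\Lambda^c$. Let $y'$ equal $\zeta$ on the ball around $i$ and $y(t+s)$ elsewhere. The function $z\mapsto\log p_{\Lambda,i}(z|y')-\log p_{\Lambda,i}(z|\zeta)$ is bounded by $\delta$ and has bounded second derivatives. Its gradient is therefore at most $C\sqrt\delta$. Passing from $y'$ to $y(t+s)$ moves $O(R^d)$ variables by $O(|s|)$. Hence
$$|\nabla_i\log p_\Lambda(y(t+s))-\nabla_i\log p_\Lambda(\zeta)|\le C\sqrt\delta+CR^d|s|.$$
We sum over $i$, integrate along the curve and use (1). The second difference of $f$ is then at most $Cs(\sqrt\delta+R^ds)$, which contradicts the hypothesis if $\delta$ is small. ∎

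**2.** Next we reduce the problem to a finite-dimensional minimization. Let $Q$ be a closed box with corners in $b\mathbb Z^d$. Repeated reflection in its faces tiles space by **cells**, and extends any $y$ on $Q$ to a periodic configuration. For gauge decimation we omit the first link of each long link in $Q$, and the mirror images of these links. Then
$$\mathbf H(x,y)=\beta\sum_{\text{cells }B}E(x^B,y)+\text{const}.$$
Here $x^B$ is the configuration in $B$, reflected back to $Q$. A term shared by $k$ cells enters the cell energy $E$ with weight $w=1/k$. (The stochastic spin transformation needs a small change, given later.)

Let $y(t)$ be a smooth curve of configurations on $Q$, defined near $[-1,1]$, and put $E_t=E(\cdot,y(t))$. We call the curve **switching** if the following hold for $t\in[-1,1]$.

- **(S1)** $\partial_tE_t(x)\ne0$ at every minimizer $x$ of $E_t$. The sign of this derivative is called the sign of $x$.
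- **(S2)** Two minimizers of $E_t$ with opposite signs differ on every face of $Q$.
- **(S3)** All minimizers are positive at $t=-1$ and negative at $t=1$.

The next argument follows Kotecký and Shlosman [18].

**Lemma 2.2.** *For all large $\beta$, a switching curve contains a bad configuration.*

*Proof.* Call $x$ *low* if $E_t(x)\le\min E_t+2\delta$, and *high* otherwise. By compactness we can fix $\delta,c_0>0$ such that (S1)–(S3) hold for all low configurations, with $|\partial_tE_t|\ge c_0$. Adjacent low cells then have the same sign.

Take a torus of $K$ cells, with the same even number of cells in each direction. Let $P_t$ be the hidden Gibbs measure and $Z(t)$ its partition function. Cut the torus in half along cell faces. Given the variables on the cut, the two halves are independent and have mirror-image laws. So $P_t$ is reflection positive. The chessboard estimate [13, 2] then states that $j$ given cells are all high with probability at most $P_t(\text{all cells are high})^{j/K}$.

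Integrating over a neighbourhood of a reflected minimizer gives $Z(t)\ge c^Ke^{-\beta K(\min E_t+\delta)}$. Thus $j$ given cells are all high with probability at most $(Ce^{-\beta\delta})^j$.

Now view the torus as a cube of cells. If two low cells have opposite signs, they are separated in this cube by a $*$-connected set of high cells [23]. A separating $*$-connected set of size $j$ lies within distance $Cj$ of one of the two cells, so there are at most $C^j$ choices for it. Consequently any two cells are low and of equal sign with probability $1-o(1)$ as $\beta\to\infty$, uniformly in $t$ and $K$.

Put $X=K^{-1}\sum_B\partial_tE_t(x^B)$, so that $|X|\le C$. By Markov's inequality, $|X|\ge c_0/2$ with probability $1-o(1)$. By (S3) the mean of $X$ is positive at $t=-1$ and negative at $t=1$, so it vanishes at some $t_K$. At $t_K$, each of the events $\pm X\ge c_0/2$ must have probability at least $c$. Therefore, for small $s>0$,
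$$Z(t_K\pm s)\ge c\,Z(t_K)\,e^{\beta K(c_0s/2-Cs^2)}.$$
The functions $K^{-1}\log Z$ are uniformly Lipschitz. Hence Lemma 2.1 applies at any limit point of $(t_K)$. ∎

**3.** We now obtain switching curves from the spin-flop mechanism. Let $Q_L=[0,b]^{d-1}\times[0,Lb]$ be a chain of $L$ cubes, with **walls** $j=0,\dots,L$ at heights $jb$.

We start from a configuration $y^0$ which is constant along the chain. We deform it smoothly on wall $j$ by a vector $\eta_j\in\mathbb R^{m+1}$, using the same rule on every wall. The energy is
$$E(x,\eta)=\sum_{j=1}^L\mathcal E(x^j,\eta_{j-1},\eta_j),$$
where $\mathcal E$ is the energy of one cube.

We assume that $E$ is invariant under two compact groups. The first is a gauge group, possibly trivial, which acts only on $x$. The second, $\Gamma$, acts on each hidden variable separately. It acts on the $\eta_j$ as $O(m+1)$, or as $SO(3)$ with $m=2$. We also assume the following.

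- **(F1)** There are configurations $x^n$, $n\in\mathbb S^m$, periodic along the chain, with $\gamma x^n=x^{\gamma n}$ for $\gamma\in\Gamma$. Their gauge transforms form the set $M$ of minimizers of $\mathcal E(\cdot,0,0)$. The function $\mathcal E$ is continuous, smooth near $M\times\{(0,0)\}$, and $\mathcal E(x,0,0)-\min\mathcal E(\cdot,0,0)\ge c\operatorname{dist}(x,M)^2$.
- **(F2)** The restriction of $x\in M$ to any face determines $n$, and the gauge transformation on that face, in a Lipschitz way.
- **(F3)** At $x\in M$, the differential of $\mathcal E$ in the deformations is $(\eta,\eta')\mapsto J\,n\cdot(\eta+\eta')$, with a constant $J\ne0$.

**Lemma 2.3.** *Under (F1)–(F3), some $Q_L$ carries a switching curve.*

*Proof.* By (F2), the minimizers of $E(\cdot,0)$ are the gauge transforms of the $x^n$. We normalize their energy to be zero. For small $\eta$ only configurations near them matter.

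Let $d_j=\operatorname{dist}(x^j,M)$, and let $n_j$ be the direction of a nearest point of $M$. By (F2), $|n_{j+1}-n_j|\le C(d_j+d_{j+1})$, and $x$ lies within $C_L\sum d_j$ of a minimizer for the chain. Taylor expansion in each cube gives, with constants independent of $L$,
$$c\sum d_j^2-C\|\eta\|^2\le E(x,\eta)-J\sum_{j=1}^Ln_j\cdot(\eta_{j-1}+\eta_j)\le C\sum d_j^2+C\|\eta\|^2.\tag{3}$$
In the upper bound, $d_j$ and $n_j$ may refer to any nearby point of $M$.

Call a sequence *balanced* if $\sum_{j=1}^L(\eta_{j-1}+\eta_j)=0$. For balanced $\eta$ the first-order effect on every $x^n$ vanishes. Summation by parts in (3) gives
$$E(x,\eta)\ge c\sum d_j^2-C_L\|\eta\|^2.\tag{4}$$
Define the second-order energy
$$q(n,\eta)=\inf_v\lim_{\varepsilon\to0}\varepsilon^{-2}E(\exp_{x^n}(\varepsilon v),\varepsilon\eta),$$
where $v$ ranges over tangent vectors at $x^n$. The limit is a quadratic form in $(v,\eta)$. By (4), the infimum is attained and is a quadratic form in $\eta$.

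Let $e_0,\dots,e_m$ be the standard basis, and write $\eta=\sum_a\eta^ae_a$. Invariance under the stabilizer of $e_0$ gives
$$q(e_0,\eta)=q_\parallel(\eta^0)+\sum_{a\ge1}q_\perp(\eta^a)+A(\eta^1,\eta^2).$$
Here $q_\parallel,q_\perp$ are quadratic forms on real balanced sequences. The antisymmetric bilinear form $A$ occurs only for $SO(3)$. Rotating $e_0$ to $n$, we obtain
$$q(n,\eta)=\sum_{a\ge0}q_\perp(\eta^a)+(q_\parallel-q_\perp)(n\cdot\eta)+\tau(\eta)\cdot n\tag{5}$$
for some vector $\tau(\eta)$.

For $\eta=\varepsilon ue_0$ and $x$ within $O(\varepsilon)$ of $x^{e_0}$, we have $n_j\cdot e_0=1+O(\varepsilon^2)$. So (3) gives $q_\parallel(u)\ge-C\|u\|^2$.

Now take $u$ in the span $V$ of the balanced sequences $j\mapsto\cos(\pi kj/L)$, $k=1,\dots,m$. For large $L$,
$$\sum(u_j-u_{j-1})^2\le CL^{-2}\|u\|^2,\qquad\sum u_j(u_{j-1}+u_j)\ge\|u\|^2.$$
Assign each hidden variable to one cube containing it. Starting from $x^{e_0}$, rotate the variables of cube $j$ towards $e_1$ by the angle $-\varepsilon\lambda JL^2u_j$. The upper bound in (3) yields
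$$q_\perp(u)\le(-\lambda J^2L^2+C\lambda^2L^2+C)\|u\|^2.$$
We fix $\lambda>0$ small and then $L$ large. Then $q_\parallel-q_\perp$ is positive definite on $V$.

Choose a basis $u^1,\dots,u^m$ of $V$ which is orthonormal for this form, and let $\eta^*=\sum_{a\ge1}u^ae_a$. By (5),
$$q(n,\eta^*)=\text{const}-n_0^2+\tau\cdot n,\qquad n_0=n\cdot e_0 .$$
If $m=0$, this holds with $\eta^*=0$ and $\tau=0$. Our curve is
$$\eta_j(t)=\varepsilon\eta_j^*+\varepsilon^2\,\frac{te_0-\tau}{2JL}.$$

By (3) and (4), the minimizers along this curve lie within $O(\varepsilon)$ of a gauge transform of some $x^n$. We expand to second order there and compare with the optimal $v$ for the other directions. It follows that, as $\varepsilon\to0$, every limit point of $(t,n)$ is such that $n$ minimizes $-n_0^2+tn_0$.

Thus $n$ approaches $\pm e_0$, uniformly in $t$. It approaches $e_0$ at $t=-1$ and $-e_0$ at $t=1$. Also $\partial_tE_t=\varepsilon^2(n_0+o(1))$ by (F3). For small $\varepsilon$ this gives (S1) and (S3), and (F2) gives (S2). ∎

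**4.** We turn to gauge fields. Embed $SU(2)$ as the upper left block of $SU(N)$. Identify $su(2)$ with $\mathbb R^3$ through $n\cdot\eta=-\frac12\operatorname{tr}(n\eta)$. Put
$$\mathsf Z=\operatorname{diag}(-1,-1,1,\dots,1),$$
so that $e^{\pi n}=\mathsf Z$ for every $n\in\mathbb S^2$.

Let $y^0_\ell=\mathsf Z$ on the long links in direction 2 with first coordinate $b$, and $y_\ell^0=1$ otherwise. Every long square in the 12-directions then has holonomy $\mathsf Z$. The deformation of a wall sets $y_\ell=e^\eta$ on its long links in direction 1 with second coordinate 0. The group $\Gamma=SU(2)$ acts by conjugation.

Let $\rho$ be the geodesic distance on $SU(N)$ for the Hilbert–Schmidt metric. The following inequality is proved in the Appendix.

**Lemma 2.4.** *Let either $\Psi=S$ and $\psi(\theta)=1-\cos\theta$, or $\Psi=\frac12\rho(1,\cdot)^2$ and $\psi(\theta)=\frac12\theta^2$. Let $F_1,\dots,F_k\in(0,\pi/4]$ have sum $\pi$. There is $c>0$ such that $U_1\cdots U_k=\mathsf Z$ implies*
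$$\sum_i\frac{\Psi(U_i)-2\psi(F_i)}{\psi'(F_i)}\ge c\min_{n\in\mathbb S^2}\sum_i\|U_i-e^{F_in}\|^2.$$

We also use the lattice Stokes theorem, see [19, Section 2.4]. Consider a disc made of plaquettes, with a base point. One can choose for each plaquette a **lasso**, which runs along a path to the plaquette, around it, and back. The choice can be made so that the lassos generate all based loops in the disc, and their ordered product is conjugate to the boundary loop.

**5.** We prove part (a) by checking (F1)–(F3) on $[0,2]^d$. The gauge group consists of the gauge transformations equal to 1 on $2\mathbb Z^d$.

Put $r=d-2$. The cube consists of $2\times2$ **slices** in the 12-directions, labelled by $z\in\{0,1,2\}^r$. The **level** of a slice is the number of coordinates of $z$ equal to 1.

Let $h_0=\pi$, and let $(h_1,\dots,h_r)\in[0,\pi]^r$ minimize
$$\sum_{k=1}^r\binom rk\Big[4\Big(1-\cos\frac{h_k}4\Big)+8k\Big(1-\cos\frac{h_{k-1}-h_k}8\Big)\Big].$$
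The derivative in $h_k$ is positive if $h_k=\pi$, and negative if $h_k=0<h_{k-1}$. So the minimum is interior, and
$$k\sin\frac{h_{k-1}-h_k}8=\sin\frac{h_k}4+(r-k)\sin\frac{h_k-h_{k+1}}8,\qquad1\le k\le r.\tag{6}$$
Descending induction on $k$ gives $\pi>h_1>\dots>h_r>0$.

Define $U^n$ by putting $e^{h_kn/8}$ on the eight counterclockwise boundary links of each slice of level $k$, and 1 on all other links. With suitable orientations $U_p^n=e^{F_pn}$, where

- $F_p=h_k/4$ on the four plaquettes of a slice of level $k$;
- $F_p=(h_{k-1}-h_k)/8$ on the eight plaquettes joining the boundaries of adjacent slices of levels $k-1$ and $k$;
- $F_p=0$ on all other plaquettes.

A gauge transformation with values in $e^{\mathbb Rn}$, independent of $z$ and equal to 1 at the origin, turns the long links of $U^n$ into $y^0$. We take it to be 1 away from the corners of the slices, and call the result $x^n$.

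Split $[0,2]^r$ into $2^r$ unit cubes, which we call orthants. A plaquette of the first kind has weight $2^{k-r}$ and lies in $2^k$ orthants. One of the second kind has weight $2^{k-r-1}$ and lies in $2^{k-1}$ orthants. Each therefore has weight $2^{-r}$ per orthant.

In one orthant, (6) is the conservation law of a flow starting at the slice of level 0. The flow along a step is the corresponding $\sin F_p$, and a slice of level $k\ge0$ absorbs $\sin(h_k/4)$. By splitting proportionally at each slice, we decompose this flow into increasing paths, all with positive weights.

Each path defines a disc $D$, made of the joining plaquettes along the path and the four plaquettes of its last slice. Let $\lambda_D$ be its weight. Then
$$\sum_{p\in D}F_p=\pi,\qquad\sum_{D\ni p}\lambda_D=\sin F_p,$$
where the second sum is within one orthant. Averaging over such a family is the extremal length method [7], here with discs in place of curves. Summing over all orthants, we get
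$$\mathcal E(U)-\mathcal E(x^n)=2^{-r}\sum_D\lambda_D\sum_{p\in D}\frac{S(U_p)-2(1-\cos F_p)}{\sin F_p}+\sum_{p:\,F_p=0}w_pS(U_p).\tag{7}$$
If $U$ has long links $y^0$, the boundary holonomy of each $D$ is conjugate to $\mathsf Z$. Lemma 2.4, applied to the lassos, shows that every inner sum is nonnegative. Hence the $x^n$ are minimizers.

Suppose now that (7) equals $\delta^2$, with $\delta$ small. Consider the discs which reach the central slice, of level $r$, and base them at the centre of the cube. By Lemma 2.4 their lassos have holonomies $e^{F_pn_D}+O(\delta)$, where $n_D$ is conjugate to a point of $\mathbb S^2$.

The loop around a fixed central plaquette is a word in these lassos, so its holonomy is $e^{h_rn_D/4}+O(\delta)$. Therefore all these $n_D$ agree up to $O(\delta)$. After a global conjugation they equal some $n\in\mathbb S^2$ up to $O(\delta)$.

Next apply a gauge transformation of the whole cube which is trivial at the centre. We use it to make $U=U^n$ on a spanning tree of the central slice containing its four inner links, and on a spanning tree of each transversal fibre $\{(u_1,u_2)\}\times\{0,1,2\}^r$.

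By (7), the plaquettes with $F_p=0$ are $1+O(\delta)$. Hence so are all transversal links, and then all inner links of all slices. Thus on each of our discs $U=U^n+O(\delta)$ on a spanning tree and on a generating set of loops, and therefore on every link. These discs cover all remaining links.

The original field is therefore within $O(\delta)$ of the transform of $x^n$ by some gauge transformation $g$, not necessarily trivial at the corners. Both $U$ and $x^n$ have long links $y^0$. The long links with $y^0_\ell=1$ connect all corners, so $g$ is a constant $g_0$ on the corners, up to $O(\delta)$. The other long links show that $g_0$ commutes with $\mathsf Z$ up to $O(\delta)$.

So $g_0$ is within $O(\delta)$ of $S(U(2)\times U(N-2))$. Conjugation by this group permutes the $x^n$. This proves $\operatorname{dist}(U,M)\le C\delta$, which is (F1).

Every face contains a plaquette with $F_p>0$ which touches a corner. Its holonomy based at that corner is $e^{\pm F_pn}$, and this determines $n$. Transport along paths in the face then determines the gauge transformation. This is (F2).

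The deformation multiplies certain links on the left by $e^\eta$. Each plaquette containing such a link has holonomy $e^{F_pn}$ when traversed starting with that link, with $F_p>0$. It contributes $2w_p\sin F_p\;n\cdot\eta$ to the differential. This is (F3). Lemmas 2.3 and 2.2 now give part (a).

**6.** Parts (b) and (c) are reduced to a **flat model**. Its hidden variables are matrices $g_u\in SU(N)$ on the sites of $b\mathbb Z^d$ in the cell. With $\Psi$ as in Lemma 2.4, its energy is
$$E^{\rm flat}(g,y)=\sum_{\ell=uv}w_\ell\,\Psi(g_uy_\ell g_v^{-1}).$$
It does not depend on $b$. Its gauge group is left multiplication by a constant.

We check (F1)–(F3) for the same $y^0$ and the same deformation. Around each 12-square the four matrices $g_uy^0_{uv}g_v^{-1}$ multiply to a conjugate of $\mathsf Z$. By Lemma 2.4 with $F_i=\pi/4$, the energy is minimal when all of them equal $e^{\pi n/4}$ and $g$ is constant in the transversal directions. We let $x^n$ be this configuration, normalized by $g=1$ at the origin.

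If the excess energy is $\delta^2$, the transversal links force $g$ to be transversally constant up to $O(\delta)$. Lemma 2.4 then gives $g=x^n+O(\delta)$ after the same normalization. This is (F1). Every face contains a side of a 12-square, which gives (F2). Each deformed link contributes $2w_\ell\psi'(\pi/4)\,n\cdot\eta$ to the differential, which gives (F3). So the flat model has a switching curve, and we fix one.

We transfer this curve by the following observation. Consider a sequence of models. Suppose that every sequence of minimizers, at parameters $t_k\to t$, has a subsequence with an associated minimizer $g$ of $E_t^{\rm flat}$ such that

- **(T1)** after a positive rescaling, $\partial_tE$ converges to $\partial_tE_t^{\rm flat}(g)$;
- **(T2)** the matrices $g_u^{-1}g_v$ on a face are determined by the restrictions of the minimizers to that face.

Then the curve is switching for all but finitely many of the models. Otherwise a violation of (S1), (S2) or (S3) would pass to the flat model, in the case of (S2) after multiplying one minimizer by a constant.

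For part (c), take $\Psi=S$. The cell energy satisfies
$$\kappa^{-1}E=\kappa^{-1}\sum_pw_pS(U_p)+\sum_\ell w_\ell S(y_\ell U_\ell^{-1}).$$
As $\kappa\to0$, every limit of minimizers has all $U_p=1$. It is therefore of the form $U_{uv}=g_u^{-1}g_v$, and comparison with other such fields shows that $g$ minimizes $E_t^{\rm flat}$. Properties (T1) and (T2) are immediate. Lemma 2.2 gives part (c).

**7.** For part (b), take $\Psi=\frac12\rho(1,\cdot)^2$ and let $b\to\infty$. Write $\theta_p=\rho(1,U_p)$, so that $S(U_p)\sim\theta_p^2/2$ for small $\theta_p$.

For a function on $\mathbb Z^{d-1}$ with values in $\mathbb R$ or $SU(N)$, let $\mathcal D$ be the sum over bonds of the squared distances between its values. The capacity
$$\mathfrak c=\inf\{\mathcal D(\phi):\ \phi\text{ real and finitely supported},\ \phi(0)=1\}$$
is positive, because $d-1\ge3$.

*Upper bound.* Given $g$, write $g_uy_\ell g_v^{-1}=e^{A_\ell}$ with $\|A_\ell\|$ minimal. Take a nearly optimal, reflection-symmetric $\phi$. Put $e^{\phi(z)A_\ell/b}$ on each link of the transversal translate $\ell+z$, and 1 on all other links. Gauge transform by $g^{-1}$ on $b\mathbb Z^d$, so that the long links become $y$.

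A bounded number of plaquettes near the ends of long links contribute $O(b^{-2})$ to the energy. The others contribute $b^{-1}(\mathcal D(\phi)E^{\rm flat}+o(1))$. Thus, uniformly in $t$,
$$b\min E_t\le\mathfrak c\min E_t^{\rm flat}+o(1).\tag{8}$$

*Lower bound.* Take any fields with long links $y(t_b)$, $t_b\to t$, and energy $O(1/b)$. Extend them by reflection. Then $\theta_p\to0$ uniformly in $p$.

For each $z\in\mathbb Z^d$ fix a path from 0 to $z$. For $\ell=uv$, let $G^b_\ell(z)$ be the holonomy from $u$ to $u+z$ along this path, then along $\ell+z$, and then back to $v$ along the same path. Along a subsequence all $G_\ell^b(z)$ converge, to $G_\ell(z)$ say. The limit does not depend on the chosen path, nor on the component of $z$ along $\ell$. It is thus a function on $\mathbb Z^{d-1}$, with $G_\ell(0)=y_\ell(t)$.

Two neighbouring translates of $\ell$ bound a strip of $b$ plaquettes. By the Stokes theorem,
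$$\rho(G_\ell^b(z),G_\ell^b(z'))\le\sum_{\rm strip}\theta_p+o(1).$$
For bounded $z$, different strips overlap in a bounded number of plaquettes, which we may omit. The Cauchy–Schwarz inequality then gives $\liminf bE\ge\frac12\sum_\ell w_\ell\mathcal D(G_\ell)$.

On $\mathbb Z^k$, $k\ge3$, a real function with finite Dirichlet sum is a constant plus an element of $\ell^{2k/(k-2)}$. This is the Royden decomposition combined with the Sobolev inequality, see [22]. Applied to the matrix entries, it shows that $G_\ell$ has a limit $W_\ell$ at infinity. Truncations of $\rho(G_\ell(\cdot),W_\ell)$ are finitely supported, so
$$\liminf bE\ge\frac{\mathfrak c}2\sum_\ell w_\ell\,\rho(y_\ell(t),W_\ell)^2.\tag{9}$$

*Flatness of $W$.* Fix a square of four long links. Let $\chi_b(z)$ be the distance from 1 of the holonomy around its translate by $z$. Let $m_b(R)$ be the average of $\chi_b$ over $[0,R)^d$.

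Neighbouring translates are joined by at most four strips, and $\chi_b$ changes by at most the sum of $\theta_p$ over these strips. For $z\in[0,2R)^d$ and $R\le b$, the strips cover $O(bR^{d-1})$ plaquettes, each $O(R)$ times. The sum of $\theta_p^2$ over these plaquettes is $O(1/b)$. The $\ell^1$ Poincaré inequality and Cauchy–Schwarz give
$$|m_b(2R)-m_b(R)|\le CR\cdot R^{-d}\cdot R\,(bR^{d-1})^{1/2}b^{-1/2}=CR^{(3-d)/2}.$$
For $b/2<R\le b$, the filled squares cover $O(b^d)$ plaquettes, each at most $b^2$ times. Hence $m_b(R)\le Cb^{(3-d)/2}$ for such $R$.

Since $d\ge4$, summing over scales gives $m_b(R)\le CR^{(3-d)/2}$ for all dyadic $R\le b$. Let $b\to\infty$ and then $R\to\infty$. We find that $W$ has holonomy 1 around the square.

So $W_{uv}=g_u^{-1}g_v$ for some $g$, and the right side of (9) equals $\mathfrak cE_t^{\rm flat}(g)$. If our fields are minimizers, (8) shows that $g$ is a minimizer and that $bE\to\mathfrak cE_t^{\rm flat}(g)$. For $\ell$ in a face we can let $z\to\infty$ within that face. This gives (T2).

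*The derivative.* Write $y_\ell(t_b+s)=e^{\xi_\ell(s)}y_\ell(t_b)$. Let $U_1,\dots,U_b$ be the links of $\ell$ in a minimizer, and put $P_k=U_1\cdots U_k$. Replace $U_k$ by
$$P_{k-1}^{-1}e^{\xi_\ell(s)/b}P_{k-1}U_k.$$
The new field has long links $y(t_b+s)$. The $s$-derivative of its energy at 0 is $\partial_tE$, because a minimizer is a critical point.

Only $O(b)$ plaquettes are affected. Each contributes $O(b^{-2}+\theta_p/b)$ to the second derivative, which is therefore $O(1/b)$. The limits $G_\ell(z)$, $z\ne0$, are unchanged, and so is $g$. Applying (9) to the new fields gives
$$\liminf\,(s\,b\,\partial_tE)\ge\mathfrak c\big(E^{\rm flat}_{t+s}(g)-E_t^{\rm flat}(g)\big)-Cs^2.$$
Letting $s\to0$ from both sides yields (T1). Step 6 and Lemma 2.2 now give part (b). ∎

**Comment:** For decimation, the conditions $d\ge3$ for gauge fields and $d\ge2$ for spins cannot be dropped. One dimension lower, decimation only replaces the plaquette or bond weight by a convolution power, and $\nu$ is Gibbs.

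**Proof of Theorem 2.2:**

**1.** For decimation we check (F1)–(F3) with $m=N-2$, $\Gamma=O(N-1)$ and trivial gauge group. Fix a unit vector $\omega$ and let $y_i^0=(-1)^{i_1}\omega$. The deformation replaces $y_i^0$ by $(y_i^0+\eta)/|y_i^0+\eta|$, where $\eta\perp\omega$.

In $[0,b]^d$ the corners are fixed, and the remaining, free, sites form a connected graph. If all free spins are equal, the energy is $2d$. When their common value is perpendicular to $\omega$, the configuration is not critical at the site $(0,1,0,\dots,0)$. So the minimum is less than $2d$.

Join each corner with spin $\omega$ to the opposite corner in direction 1 by $d$ paths: the edge of the cube, and the $d-1$ detours displaced from it by one step. A bond of weight $w$ lies on at most $2^{d-1}w$ of these $d2^{d-1}$ paths. If all spins are $\pm\omega$, each path contains an antiparallel bond, and the energy is at least $2d$.

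Hence a minimizer $\alpha_v\omega+z_v$, with $z_v\perp\omega$, has some $z_v\ne0$. Put $r_v=|z_v|$. For any unit vector $n\perp\omega$, the configuration
$$x_v^n=\alpha_v\omega+r_vn$$
has no larger energy, so it is also a minimizer. At free sites it satisfies $\sum_uw_{uv}x^n_u=\lambda_vx^n_v$ for some real $\lambda_v$. In particular $\sum_uw_{uv}r_u=\lambda_vr_v$, and connectedness gives $r_v>0$ at all free sites.

For any configuration $\sigma$, put $\Delta=\sigma-x^n$. Using $x_v^n\cdot\Delta_v=-|\Delta_v|^2/2$, and summing over free sites and the bonds between them, we obtain
$$\mathcal E(\sigma)-\mathcal E(x^n)=\frac12\sum_v\lambda_v|\Delta_v|^2-\sum_{uv}w_{uv}\Delta_u\cdot\Delta_v=\frac12\sum_{uv}w_{uv}r_ur_v\Big|\frac{\Delta_u}{r_u}-\frac{\Delta_v}{r_v}\Big|^2.$$
If this equals $\delta^2$, then $\Delta_v=r_vk+O(\delta)$ for a single vector $k$. The condition $|\sigma_v|=1$ becomes
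$$2(\alpha_v/r_v)\,\omega\cdot k+|n+k|^2-1=O(\delta).$$
The ratio $\alpha_v/r_v$ is not constant, since the free spins are not all equal. So $\omega\cdot k=O(\delta)$ and $|n+k|=1+O(\delta)$. Thus $\sigma$ is within $O(\delta)$ of some $x^{n'}$.

In particular $\alpha$ and $r$ are unique, and hence symmetric under the reflection exchanging the two walls. So $x^n$ extends periodically along the chain, and (F1) holds. Every face contains a free site, which gives (F2). A bond from a deformed corner to $v$ contributes $-wr_v\,n\cdot\eta$ to the differential, which gives (F3). Lemmas 2.3 and 2.2 prove part (a).

**2.** For the stochastic transformation we take a cell $Q$ made of $2(N-1)$ whole blocks in a row. Its faces now bisect bonds. On each bisected bond we insert a hidden variable $\xi\in\mathbb R^N$, using
$$e^{-\beta|\sigma_u-\sigma_v|^2/2}=\text{const}\int e^{-\beta|\sigma_u-\xi|^2-\beta|\sigma_v-\xi|^2}\,d\xi.$$
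These are the variables on the faces. The cell energy is
$$E=H_Q(\sigma)+\sum|\sigma_u-\xi|^2+\kappa\sum_i(|s_i|-y_i\cdot s_i),$$
where $H_Q$ contains the bonds inside $Q$.

The normalization of the kernel is $\exp(\beta\kappa|s_i|+O(\log\beta))$. So $\mathbf H$ contains a further reflection-symmetric term, independent of $y$ and of size $O(\log\beta)$ per cell. The sublevel sets of $E$ are compact, its derivatives in $y$ are bounded, and $\int e^{-\sum_BE}\le C^K$. The proof of Lemma 2.2 therefore applies, with $Ce^{-\beta\delta}$ replaced by $\beta^Ce^{-\beta\delta}$.

Let $e_0,\dots,e_{N-1}$ be an orthonormal basis. Give the blocks the values $y_i^0=\pm e_1,\dots,\pm e_{N-1}$, each once, and set
$$y_i(t)=\cos(\kappa t)\,y_i^0+\sin(\kappa t)\,e_0.$$
We regard $y^0$ as a function on the $|Q|$ sites of the cell. It has sum zero.

Comparison with constant configurations shows that a minimizer has the form $\sigma_u=n+\kappa v_u+O(\kappa^2)$, with bounded $v_u\perp n$. Each $\xi$ equals its neighbouring spin. The energy is then
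$$\kappa|Q|+\kappa^2\Big[\frac12\sum_{uu'}|v_u-v_{u'}|^2-\sum_uy^0(u)\cdot v_u-t|Q|n_0\Big]+O(\kappa^3).$$
Let $\mathsf G$ be the inverse of the graph Laplacian of $Q$ on functions of sum zero. Minimizing the bracket over $v$ leaves
$$\text{const}+\tfrac12\langle n\cdot y^0,\mathsf G(n\cdot y^0)\rangle-t|Q|n_0.$$
The middle term is nonnegative and vanishes only at $n=\pm e_0$.

Thus, as $\kappa\to0$, the minimizers and their face variables approach $\pm e_0$. They approach $-e_0$ at $t=-1$ and $e_0$ at $t=1$. Since $\partial_tE_t=-\kappa^2(|Q|n_0+o(1))$, the curve is switching for small $\kappa$. This proves part (b). ∎

## 3 Conclusion

We have shown that the spin-flop mechanism of [11] destroys Gibbsianness under renormalization for non-abelian gauge fields and for $O(N)$ spins. In the asymptotically free cases, the renormalized action fails to exist on a whole interval of couplings ending at $\beta=\infty$. Since arbitrarily large $b$ are allowed, no fixed number of further decimations repairs this for all large $\beta$, once $b\ge b_0$ in the gauge case.

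Our bad configurations are large fields. The results therefore do not conflict with constructions which treat large fields separately [1].

We have not covered gauge decimation with $2<b<b_0$, or with $b>2$ in $d=3$. Nor have we covered the numerically optimized kernels of [16, 5], which use specific values of $\kappa$ and, for gauge fields, averages over several paths. We conjecture that Theorem 2.1 holds for decimation with every $b\ge2$ in every $d\ge3$.

## 4 Appendix

We prove Lemma 2.4. For fixed $F\in(0,\pi/4]$ and all $\theta\in[0,\pi]$,
$$\psi(\theta)\ge\psi(F)+\psi'(F)(\theta-F)+c(\theta-F)^2.\tag{10}$$
This is clear for $\psi=\theta^2/2$. For $\psi=1-\cos\theta$, the difference between $\psi$ and its tangent has derivative $\sin\theta-\sin F$. It has a nondegenerate zero minimum at $F$, increases up to $\pi-F$, and then decreases. Its value at $\pi$ is $1+\cos F-(\pi-F)\sin F$. This decreases in $F$ and is still positive at $F=\pi/4$. So (10) holds.

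Let $e_1,\dots,e_N$ be the standard basis of $\mathbb C^N$, and measure angles in $\mathbb C^N=\mathbb R^{2N}$. Let $\theta_{a,i}$ be the angle between $e_a$ and $U_ie_a$. Then
$$\Psi(U_i)\ge\sum_a\psi(\theta_{a,i}).$$
For $\Psi=S$ this is an identity. In the other case it follows from $\theta_{a,i}\le|Ae_a|$ when $U_i=e^A$.

Put $W_i=U_1\cdots U_i$. The points $W_ie_a$ form a spherical polygon with sides $\theta_{a,i}$. For $a=1,2$ it runs from $e_a$ to $-e_a$, so $\sum_i\theta_{a,i}\ge\pi$. By (10), the left side in Lemma 2.4 is at least
$$\sum_{a\le2}\Big(\sum_i\theta_{a,i}-\pi\Big)+c\sum_{a\le2}\sum_i(\theta_{a,i}-F_i)^2+c\sum_{a>2}\sum_i\theta_{a,i}^2.\tag{11}$$
In particular it is nonnegative. Call it $\delta^2$. Since the group is bounded, we may assume that $\delta$ is small.

Fix $a\le2$ and write
$$W_ie_a=\cos\alpha_i\,e_a+\sin\alpha_i\,m_i,$$
with $\alpha_i\in[0,\pi]$ and unit vectors $m_i\perp e_a$. The numbers $\theta_{a,i}-(\alpha_i-\alpha_{i-1})$ are nonnegative, and by (11) their sum is at most $\delta^2$. Hence $\alpha_i=\phi_i+O(\delta)$, where $\phi_i=F_1+\dots+F_i$. The identity
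$$\cos\theta_{a,i}=\cos(\alpha_i-\alpha_{i-1})-\tfrac12\sin\alpha_i\sin\alpha_{i-1}\,|m_i-m_{i-1}|^2$$
then gives $m_i=m_1+O(\delta)$ for $0<i<k$.

For $a>2$, (11) gives $W_ie_a=e_a+O(\delta)$. So, up to $O(\delta)$, the unitary matrix $W_i$ is block diagonal. Its lower block is the identity, and its upper block is $\cos\phi_i+A\sin\phi_i$, with a $2\times2$ matrix $A$ independent of $i$.

Since $\det W_1=1$, the upper block of $W_1$ is within $O(\delta)$ of an element of $SU(2)$ with trace $2\cos F_1$. Such an element is $e^{F_1n}$ with $n\in\mathbb S^2$. Therefore $A=n+O(\delta)$ and $W_i=e^{\phi_in}+O(\delta)$. It follows that $U_i=e^{F_in}+O(\delta)$ for all $i$. ∎
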